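\documentclass[12pt]{amsart}
\usepackage{mathrsfs}
\usepackage{amssymb,amsmath}

\calclayout
\newtheorem{dummy}{anything}[section]
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{corollary}[dummy]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[dummy]{Example}
\newtheorem{remark}[dummy]{Remark}
\numberwithin{equation}{section}
\newcommand{\eqncount}{\setcounter{equation}{\value{dummy}}\addtocounter{dummy}{1}}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bbR}{\mathbb R}
\newcommand{\Lb}{\mathbb L_\bullet}
\newcommand{\CP}{\mathbf{CP}}
\newcommand{\RP}{\mathbf{RP}}
\newcommand{\cy}[1]{\bZ/{#1}}
\newcommand{\bd}{\partial}
\newcommand{\Zpi}{\bZ\pi}
\newcommand{\Ztwo}{\bZ_{(2)}}
\newcommand{\Zodd}{\bZ[1/2]}
\newcommand{\SC}{\mathfrak C}
\newcommand{\SI}{\mathfrak I}
\newcommand{\SA}{\mathfrak A}

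\begin{document}

\title{Closed manifold surgery obstructions and the suspension isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hambleton showed that the inertia subgroup and the closed manifold subgroup of a Wall group coincide in dimensions $\geq 6$, for every finitely-presented group and orientation character. We give a short proof, in which the inertial surgery problems come from the suspension isomorphism in bordism. The proof also controls the fundamental groups of the manifolds involved, and an example shows that this control is best possible.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a finitely-presented group $\pi$ and a homomorphism $w\colon \pi\to\cy 2$, and write $L_m(\Zpi,w)$ for the simple surgery obstruction groups of Wall \cite{wall}. All manifolds are compact and topological. A \emph{manifold over $(\pi,w)$} is a manifold $V$ with a reference map $c\colon V\to B\pi$ such that $c^*(w)=w_1(V)$, and a fundamental class with coefficients twisted by $c^*(w)$.

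If $V$ has dimension $m\geq 5$, a map $f\colon (V,\bd V)\to (G/TOP,\ast)$ classifies a degree 1 normal map with target $V$ which restricts to a homeomorphism of boundaries. Its surgery obstruction, pushed forward by $c$, will be denoted
$$\sigma(V,f)\in L_m(\Zpi,w).$$
The \emph{closed manifold subgroup} $C_m(\pi,w)$ is generated by the elements $\sigma(N,f)$ with $N$ closed. The \emph{inertia subgroup} $I_{n+1}(\pi,w)$ is generated by the elements $\sigma(X\times I,f)$, where $X$ is a closed $n$-manifold over $(\pi,w)$. By the surgery exact sequence, the latter elements are the images under $c_*$ of the obstructions which act trivially on the structure set of $X$.

Our purpose is to give a simple proof of the main result of Hambleton \cite[Theorem~A]{h12}, which settled a question from \cite[p.~107]{h82}. The second sentence of the statement is a supplement to his result.

\begin{thma}
For every finitely-presented group $\pi$, every $w\colon\pi\to\cy 2$ and every $n\geq 5$, we have $I_{n+1}(\pi,w)=C_{n+1}(\pi,w)$. Each element of this group has the form $\sigma(X\times I,f)$ for a single closed connected manifold $X^n$, with $\pi_1(X)=\pi\times\cy 2$ and $c_*$ the projection to $\pi$.
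\end{thma}

The corresponding equalities in $L^h$ and $L^p$ follow by taking images.

The proof in \cite{h12} builds inertial problems by glueing Milnor and Kervaire problems fibrewise into cylinders, and evaluates them modulo lower terms by the characteristic class formulas of Taylor and Williams \cite{tw}. It needs the equivariant homeomorphism type of certain involutions on Brieskorn spheres at the prime 2. At odd primes it needs the Conner--Floyd isomorphisms and Quillen's theorem on generators for cobordism.

We use none of these. The generators of $\pi_*(G/TOP)$ define a map $Q\to G/TOP$, where $Q$ is a wedge of spheres and Moore spaces. We show that every normal invariant lifts stably to $MSTOP\wedge Q$, so that every closed manifold obstruction comes from a bordism class of $Q$. But $Q$ is a suspension, and any bordism class of a suspension is represented by a cylinder $X\times I$.

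\begin{remark}\label{rem:convention}
We allow arbitrary reference maps, as the proof in \cite{h12} does: the manifolds $X$ constructed in \cite[\S 4]{h12} include circle bundles, with no condition on their fundamental groups. However, the introduction of \cite{h12} starts from manifolds for which $c_*\colon\pi_1(X)\to\pi$ is an isomorphism, and this requirement is explicit in \cite{hmr}. It has no effect on $C_{n+1}(\pi,w)$. Let $I^\circ_{n+1}(\pi,w)$ denote the subgroup of $I_{n+1}(\pi,w)$ obtained by imposing it. We will see that
$$2\,C_{n+1}(\pi,w)\subseteq I^\circ_{n+1}(\pi,w)\subseteq C_{n+1}(\pi,w)$$
(Corollary \ref{cor:twice}), and that the second inclusion is proper for $\pi=\bZ^{n-1}$ (Example \ref{ex:torus}). Thus Theorem A would be false with $I^\circ$ in place of $I$, and the factor $\cy 2$ in its statement cannot be dropped.
\end{remark}

There is also a periodic statement \cite[Theorem~B]{h12}. Identify $L_m$ with $L_{m+4}$ by taking products with $\CP^2$. For $0\leq r\leq 3$, let $\SI_r(\pi,w)$, $\SC_r(\pi,w)$ and $\SA_r(\pi,w)$ be the subgroups of $L_r(\Zpi,w)$ generated, over all $m\equiv r\pmod 4$, by $I_m(\pi,w)$, by $C_m(\pi,w)$, and by the images of the assembly maps of Section \ref{sec:assembly}, respectively.

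\begin{thmb}
For every $(\pi,w)$ as above and $0\leq r\leq 3$, we have $\SI_r(\pi,w)=\SC_r(\pi,w)=\SA_r(\pi,w)$. The same holds if $\SI_r$ is defined using the groups $I^\circ_m(\pi,w)$.
\end{thmb}

\begin{remark}
The choice of the Milnor and Kervaire problems as generators, and the separate treatment of the prime 2, follow \cite{h12}. The 2-local half of Theorem \ref{thm:lift} is the standard argument that an $MSO$-module splits at 2 into Eilenberg--MacLane spectra, a fact applied to $L$-theory in \cite{tw}. The odd-primary half is a variant of the Conner--Floyd splitting of $K$-theory from cobordism \cite{cf}, which we obtain by a parity argument. The thickening used for Theorem B is a familiar device. For computations of $C_m(\pi,w)$ when $\pi$ is finite, see \cite{hmtw} and the recent work of Hambleton and \"Unl\"u \cite{hu}.
\end{remark}

\section{Bordism and the assembly map}\label{sec:assembly}

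This section contains only standard material. We do not distinguish in notation between a based space and its suspension spectrum, and we put $V/\bd V=V_+$ when $V$ is closed. Ring and module structures are needed only in the homotopy category.

Let $\lambda$ be the line bundle over $B\pi$ with $w_1(\lambda)=w$, and let $B\pi^w$ be its Thom spectrum, with Thom class in degree zero. For a spectrum $E$ and a based complex $Y$, write
$$H_m(B\pi^w;E)=\pi_m(B\pi^w\wedge E),\qquad \Omega_m(Y)=H_m(B\pi^w;MSTOP\wedge Y).$$
For $m\geq 5$, topological transversality \cite{ks} identifies $\Omega_m(Y)$ with the group of bordism classes $[V,h]$, where $V$ is an $m$-manifold over $(\pi,w)$ and $h\colon (V,\bd V)\to (Y,\ast)$. The quotient map of $V$ defines a class $[V]\in\Omega_m(V/\bd V)$, and $[V,h]=h_*[V]$. For $X$ closed, the suspension isomorphism is given by
\eqncount
\begin{equation}\label{eq:susp}
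\Omega_n(Y)\xrightarrow{\ \approx\ }\Omega_{n+1}(\Sigma Y),\qquad [X,h]\longmapsto [X\times I,\Sigma h],
\end{equation}
where $\Sigma h(x,t)=h(x)\wedge t$.

If $E$ is an $MSTOP$-module, any map $u\colon Y\to E$ extends to a module map
$$\hat u\colon MSTOP\wedge Y\xrightarrow{1\wedge u}MSTOP\wedge E\longrightarrow E,$$
which induces $\hat u_*\colon\Omega_m(Y)\to H_m(B\pi^w;E)$. For $Y=V/\bd V$, the element $\hat u_*[V]$ is the image under $c_*$ of the cap product of $u$ with the fundamental class of $V$.

Let $\Lb$ be the connected cover of the quadratic $L$-spectrum of $\bZ$. Its zeroth space is $G/TOP$, so based maps $Y\to G/TOP$ correspond to maps of spectra $Y\to\Lb$. Its non-zero homotopy groups are
$$\pi_{4i}(\Lb)=\bZ,\qquad \pi_{4i-2}(\Lb)=\cy 2\qquad (i\geq 1).$$
The symmetric signature makes $\Lb$ a module over $MSTOP$. By the work of Quinn and Ranicki, there are assembly maps $A\colon H_m(B\pi^w;\Lb)\to L_m(\Zpi,w)$ such that
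\eqncount
\begin{equation}\label{eq:assembly}
\sigma(V,f)=A(\hat f_*[V])
\end{equation}
for every $m$-manifold $V$ over $(\pi,w)$, $m\geq 5$, and every $f\colon V/\bd V\to G/TOP$. See \cite{quinn}, \cite[\S\S 16--18]{ranicki} and \cite[\S 1]{tw}, and see \cite[\S 1]{hmtw} for $w\neq 0$. By naturality, for any based map $q\colon Y\to G/TOP$ and any $[V,h]\in\Omega_m(Y)$,
\eqncount
\begin{equation}\label{eq:natural}
\sigma(V,q\circ h)=A(\hat q_*[V,h]).
\end{equation}

Fundamental groups are adjusted by low-dimensional surgery, as in \cite[Chap.~1]{wall}.

\begin{lemma}\label{lem:surgery}
Let $m\geq 5$, and let $Y$ be connected with $\pi_1(Y)$ finitely presented. Every class in $\Omega_m(Y)$ has a representative $(V,h)$ such that $V$ is closed and connected and $(c,h)\colon V\to B\pi\times Y$ induces an isomorphism on $\pi_1$.
\end{lemma}

\begin{proof}
Doubling a representative, and sending the second copy to the base point of $Y$, makes it closed without changing its class. Surgeries on $0$-spheres then make $V$ connected and $(c,h)_*$ surjective. Since $\pi\times\pi_1(Y)$ is finitely presented, the kernel is normally generated by finitely many loops. These preserve orientation, because $w_1(V)=c^*(w)$. They are therefore represented by disjoint circles with trivial normal bundles, and surgery on these circles kills the kernel.
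\end{proof}

\section{Lifting normal invariants}\label{sec:lift}

We will use three classical facts from homotopy theory.
\begin{enumerate}
\item The spectrum $MSO_{(2)}$ is a wedge of Eilenberg--MacLane spectra. In particular, there is a map $j\colon H\Ztwo\to MSO_{(2)}$ preserving the unit \cite[Chap.~IV, \S 6]{rudyak}.
\item The ring $\pi_*(MSO)\otimes\Zodd$ is concentrated in even degrees \cite[Chap.~IV, \S 6]{rudyak}.
\item There is a homotopy equivalence $G/TOP[1/2]\simeq BSO[1/2]$, due to Sullivan \cite[4.28]{mm}. Hence $H_*(G/TOP;\Zodd)$ is free over $\Zodd$ and concentrated in even degrees.
\end{enumerate}

Define
$$P=\bigvee_{i\geq 1}\big(S^{4i-1}\vee \Sigma^{4i-4}\RP^2\big),\qquad
Q=\Sigma P=\bigvee_{i\geq 1}\big(S^{4i}\vee (S^{4i-2}\cup_2 e^{4i-1})\big).$$
Choose a map $q\colon Q\to G/TOP$ whose restriction to each sphere $S^{2k}$ generates $\pi_{2k}(G/TOP)$. The extension over the cells $e^{4i-1}$ exists because $\pi_{4i-2}(G/TOP)=\cy 2$.

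\begin{theorem}\label{thm:lift}
Let $K$ be a based space with the homotopy type of a finite complex. For every based map $f\colon K\to G/TOP$ there is a map of spectra $g\colon K\to MSTOP\wedge Q$ with $\hat q\circ g\simeq f$.
\end{theorem}

\begin{proof}
It is enough to lift $f$ through the composite
$$\theta\colon MSO\wedge Q\longrightarrow MSTOP\wedge Q\xrightarrow{\ \hat q\ }\Lb.$$
Let $\gamma\colon\Lb\to E$ be the map to the cofibre of $\theta$. We must show that $\gamma\circ f$ is zero in the abelian group $[K,E]$. An element of an abelian group is zero if it vanishes after tensoring with $\Ztwo$ and after tensoring with $\Zodd$. Since $K$ is finite, it suffices to show that $\gamma\circ f$ is zero in $[K,E_{(2)}]$ and in $[K,E[1/2]]$.

\smallskip
\emph{Localized at $2$.} Consider the composite
$$H\Ztwo\wedge Q\xrightarrow{j\wedge 1}MSO_{(2)}\wedge Q\xrightarrow{\ \theta\ }(\Lb)_{(2)}.$$
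The homotopy groups of the source are the groups $\widetilde H_*(Q;\Ztwo)$. They are $\Ztwo$ in degrees $4i$ and $\cy 2$ in degrees $4i-2$, for $i\geq 1$, and zero otherwise, just as for the target. They are generated by the spheres $S^{2k}\subset Q$, and these map to generators because $j$ preserves the unit. The composite is therefore an equivalence. Hence $\theta_{(2)}$ has a right inverse, and $\gamma_{(2)}$ is null.

\smallskip
\emph{Localized away from $2$.} The Moore space summands of $Q$ become trivial, so $\pi_*(MSO\wedge Q)\otimes\Zodd$ is concentrated in even degrees by (2). The map $\theta$ is surjective on homotopy groups, by the choice of $q$. Thus $\pi_k(E)$ injects into $\pi_{k-1}(MSO\wedge Q)$, and the homotopy of $E[1/2]$ is concentrated in odd degrees. By (3) and the universal coefficient theorem,
$$\widetilde H^k\big(G/TOP;\pi_k(E[1/2])\big)=0\quad\text{for all }k.$$
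By obstruction theory, the map $G/TOP\to\Omega^\infty (E[1/2])$ induced by $\gamma$ is null-homotopic on every skeleton. Up to homotopy $f$ lands in a skeleton, so $\gamma\circ f$ is zero in $[K,E[1/2]]$.
\end{proof}

\section{The proof of Theorem A}\label{sec:proofA}

First take $Y=G/TOP$ and the identity map in \eqref{eq:natural}. This shows that $[V,f]\mapsto\sigma(V,f)$ is a homomorphism $\Omega_{n+1}(G/TOP)\to L_{n+1}(\Zpi,w)$. Since $G/TOP$ is simply connected, Lemma \ref{lem:surgery} shows that every element of its image has the form $\sigma(N,f)$, with $N$ closed and $\pi_1(N)=\pi$. The image therefore equals $C_{n+1}(\pi,w)$, and it contains $I_{n+1}(\pi,w)$.

\begin{proof}[The proof of Theorem A]
Let $x=\sigma(N,f)$ be any element of $C_{n+1}(\pi,w)$, with $N$ closed. The manifold $N$ has the homotopy type of a finite complex \cite{ks}, so Theorem \ref{thm:lift} provides a map $g\colon N_+\to MSTOP\wedge Q$ with $\hat q\circ g\simeq f$. Since $\hat q$ is a module map, we have $\hat f\simeq\hat q\circ\hat g$.

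The class $\hat g_*[N]$ lies in $\Omega_{n+1}(Q)=\Omega_{n+1}(\Sigma P)$. By the suspension isomorphism \eqref{eq:susp},
$$\hat g_*[N]=[X\times I,\Sigma h]$$
for some class $[X,h]\in\Omega_n(P)$. By Lemma \ref{lem:surgery} we may take $X$ closed and connected, with $\pi_1(X)=\pi\times\pi_1(P)=\pi\times\cy 2$. Formulas \eqref{eq:assembly} and \eqref{eq:natural} now give
$$x=A(\hat f_*[N])=A(\hat q_*\hat g_*[N])=A(\hat q_*[X\times I,\Sigma h])=\sigma(X\times I,\,q\circ\Sigma h),$$
and this is an element of $I_{n+1}(\pi,w)$.
\end{proof}

The factor $\cy 2$ comes from just one summand of $P$, which leads to the following refinement.

\begin{corollary}\label{cor:twice}
For $n\geq 5$, we have $2\,C_{n+1}(\pi,w)\subseteq I^\circ_{n+1}(\pi,w)$.
\end{corollary}

\begin{proof}
Write $P=\RP^2\vee P'$, where $P'$ is simply connected. The spectrum $MSTOP\wedge\RP^2$ is a 2-local $MSO$-module, so the map $j$ makes it a retract of
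$$H\Ztwo\wedge MSTOP\wedge\RP^2\simeq \Sigma H\cy 2\wedge MSTOP.$$
Hence $2\,\Omega_n(\RP^2)=0$, and in the proof above $2[X,h]$ lies in the summand $\Omega_n(P')$ of $\Omega_n(P)$. By Lemma \ref{lem:surgery} this class has a representative $(X',h')$ with $\pi_1(X')=\pi$, and $2x=\sigma(X'\times I,q\circ\Sigma h')$.
\end{proof}

\section{The proof of Theorem B and an example}\label{sec:proofB}

Two more standard properties are needed here, from the references given in Section \ref{sec:assembly}. The assembly map commutes with multiplication by $[\CP^2]\in\pi_4(MSTOP)$. Also, cap product with the fundamental class of an $m$-manifold $V$ is a bijection $[V/\bd V,G/TOP]\to H_m(V^w;\Lb)$, where $V^w$ is the Thom spectrum of $c^*\lambda$.

\begin{proof}[The proof of Theorem B]
The inclusions $\SI_r\subseteq\SC_r\subseteq\SA_r$ follow from Theorem A and \eqref{eq:assembly}. Conversely, let $a\in H_m(B\pi^w;\Lb)$. This class is carried by a finite subcomplex $K$ of a suitable model for $B\pi$, and we may assume that $\pi_1(K)=\pi$. Put $n+1=m+4k$, with $k$ large, and let $U\subset\bbR^{n-3}$ be a smooth regular neighbourhood of a finite polyhedron homotopy equivalent to $K$.

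Let $X^n$ be the boundary of the total space of the disk bundle of $\lambda\oplus\bbR^3$ over $U$, with reference map $c\colon X\to U\to B\pi$. Then $w_1(X)=c^*(w)$, and $\pi_1(X)=\pi$ by general position. The trivial summand gives a section of $X\to U$, so $a$ lifts to $H_m(X^w;\Lb)$ and $[\CP^2]^k\cdot a$ lifts to $H_{n+1}(X^w;\Lb)$. By duality for $X\times I$, there is a normal invariant $f$ with $[\CP^2]^k\cdot a=\hat f_*[X\times I]$. Under periodicity, $A(a)$ is therefore identified with $\sigma(X\times I,f)\in I^\circ_{n+1}(\pi,w)$.
\end{proof}

\begin{example}\label{ex:torus}
Let $n\geq 5$, $\pi=\bZ^{n-1}$ and $w=0$, so that $B\pi$ is the torus $T=T^{n-1}$. We show that $I^\circ_{n+1}(\pi,w)\neq C_{n+1}(\pi,w)$.

By Shaneson's splitting theorem \cite{shaneson}, the assembly map $A\colon H_{n+1}(T;\Lb)\to L_{n+1}(\Zpi)$ is an isomorphism (see \cite[\S 24]{ranicki}). Let $\kappa\colon\Lb\to\Sigma^2H\cy 2$ be the bottom Postnikov section, and put
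$$\rho=\kappa_*\circ A^{-1}\colon L_{n+1}(\Zpi)\longrightarrow H_{n-1}(T;\cy 2)=\cy 2.$$
The group $H^2(MSTOP\wedge\Lb;\cy 2)$ has order two, so the action map pulls $\kappa$ back to the product of the Thom class with $\kappa$. It follows from \eqref{eq:assembly} that
$$\rho(\sigma(V,f))=c_*\big(f^*(\kappa)\cap[V]_2\big),$$
where $[V]_2$ is the fundamental class in mod 2 homology.

Take $V=T\times S^2$, and let $f$ be the projection to $S^2$ followed by the generator of $\pi_2(G/TOP)$. This is the product of $T$ with the Kervaire problem, and $\rho(\sigma(V,f))=[T]_2\neq 0$.

Now take $V=X\times I$, where $c\colon X^n\to T$ induces an isomorphism on $\pi_1$. For any $f$, the class $f^*(\kappa)$ is the suspension of a class in $H^1(X;\cy 2)$. This class equals $c^*(v)$ for some $v\in H^1(T;\cy 2)$, and so
$$\rho(\sigma(X\times I,f))=v\cap c_*[X]_2=0,$$
because $H_n(T;\cy 2)=0$. Thus $\rho$ vanishes on $I^\circ_{n+1}(\pi,w)$ but not on $C_{n+1}(\pi,w)$.
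\end{example}

\end{document}
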